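# Scoring and Favoritism in Procurement: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreyanov, Krasikov and Suzdaltsev (2024) study a buyer facing two identical firms that sink the cost of quality before bidding. They show that she does best with a scoring auction that favors one firm through a score floor or a score ceiling. We give a short, self-contained proof. One inequality makes the buyer's problem linear, so that it can be solved pointwise, and the equilibria of both auctions are read off one single-peaked function.

We also reprove their theorem that a first-score auction is optimal among symmetric mechanisms, for any number of firms and non-separable costs. Here a single lemma gives both the upper bound and the incentive constraints.

**JEL Classification:** D44, D82

## 1 Introduction

Public buyers often rank suppliers by a score that combines price and quality. Much of what is scored, such as equipment or a track record, is paid for in advance by winners and losers alike. Competition therefore has a cost, since it duplicates investment.

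Andreyanov, Krasikov and Suzdaltsev (2024), henceforth AKS, study this trade-off. Their main result concerns two ex-ante identical firms with separable costs. Depending on the curvature of marginal investment costs, the optimal mechanism is a *score floor* auction with a bonus or a *score ceiling* auction with a kickback. This is their Proposition 8 together with their Theorems 2 and 3.

Our goal is an elementary proof of this result. The obstacle is that the buyer's payoff is convex in the firms' interim winning probabilities, which seems to rule out pointwise maximization. AKS translate the problem into that of Zhang (2018) and appeal to an extension of her analysis from quadratic to general costs, without writing the extension out. They then derive the equilibria from a general study of joint deviations in price and quality.

We restore pointwise maximization instead. Rank types by their quantile $u$, and let $h(u)$ be the best quality for a firm that wins with probability $u$. A firm that wins with probability $x$ gets a net return of at most $\int_0^x h$ from investing. Since $h$ is increasing, this is at most the integral of $h$ over the rival types that the firm beats, whichever they are. So we obtain an upper bound by *dropping investment costs and crediting the winner with the quality $h$ of the loser*. The bound is linear in the allocation, and after ironing it is attained, see Proposition 3. The argument needs no existence theorem, monotonicity constraint or description of feasible interim allocations.

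Implementation is also direct. Once a firm has chosen its score, its best quality does not depend on its type. What remains is a one-dimensional bidding problem with a single-peaked payoff, see Propositions 4 and 5.

For completeness, we give a separate short proof of the remaining theorem of AKS, their Theorem 1 on symmetric mechanisms.

### 1.1 Related literature

The model, the auction formats and the three theorems are due to AKS, who build on Che (1993). Reducing a scoring auction to one-dimensional bidding is familiar from Che (1993) and Asker and Cantillon (2008).

The closest work on investment by privately informed bidders is Zhang (2018) and Gershkov et al. (2021). For two bidders and quadratic costs, Zhang identified the function that governs the optimum and the intervals on which one bidder is favored. AKS stated the general form of that function. Gershkov et al. use the Fan–Lorentz inequality and give conditions for the optimum to be symmetric.

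Another strand studies extreme points. Yang and Yang (2025) describe the extreme reduced forms for two bidders. Andreyanov, Krasikov and Suzdaltsev (2026) do so for any number of bidders, and find optimal auctions by optimal control under a regularity condition that dispenses with ironing. They also cite a companion paper that solves general symmetric two-bidder problems. We have not seen that paper, and we rely on AKS for the details of Zhang's argument.

Our tools are classical. The envelope step and ironing come from Myerson (1981). The last inequality in (9) is the bathtub principle (Lieb and Loss, 2001, Theorem 1.14), which also underlies the majorization condition for two marginals in Gutmann et al. (1991). Our contribution is to combine these into a direct certificate of optimality. All of these steps are proved below.

### 1.2 Organization of the paper

Section 2 describes the model, Section 3 treats symmetric mechanisms, Section 4 contains the main result, and Section 5 concludes. The proofs for Sections 2, 3 and 4 are in Appendices A, B and C. Section 4 and Appendix C do not depend on Section 3 or Appendix B.

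## 2 Setup

A buyer awards one contract among $n\ge2$ firms. Their private types $\theta_i\in[0,1]$ are independent, with cdf $F$ and continuous density $f>0$. Knowing only its own type, firm $i$ chooses an observable quality $q_i\ge0$ and a message. A **mechanism** maps messages and qualities into shares $z_i\ge0$ and transfers $t_i$. The payoffs of firm $i$ and of the buyer are

$$t_i-C^P(q_i,\theta_i)z_i-C^I(q_i,\theta_i)\qquad\text{and}\qquad\sum_i\big(V(q_i)z_i-t_i\big).$$

The production costs $C^P$ and investment costs $C^I$ are continuously differentiable and nondecreasing in $\theta$.

In problem **(P)** the buyer chooses a mechanism and a Bayes–Nash equilibrium to maximize her expected payoff. Equilibrium shares must sum to one, and the expected profit $\pi_i(\theta)$ of every type must be nonnegative. A deviating firm may change its message and its quality at once.

### 2.1 Problem relaxations

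For $C\in\{C^P,C^I\}$, define the **virtual costs** $\tilde C=C+C_\theta F/f$. The relaxed problem **(P2)** is to maximize

$$\mathcal U=\mathbb E\sum_i\Big[\big(V(q_i)-\tilde C^P(q_i,\theta_i)\big)z_i-\tilde C^I(q_i,\theta_i)\Big]\tag{1}$$

over all quality functions $q_i(\theta_i)\ge0$ and shares $z_i(\boldsymbol\theta)\ge0$ that sum to one.

**Lemma 1.** *In any equilibrium feasible in (P), the buyer's expected payoff is at most $\mathcal U$. It equals $\mathcal U$ if every $\pi_i$ is absolutely continuous and $\pi_i(1)=0$.*

## 3 Optimal symmetric mechanisms

This section uses the standing assumptions of AKS, with some strict inequalities weakened. The derivatives named below are taken to be continuous, and inequalities are required for $q>0$ unless stated otherwise.

**Assumption 1.**

1. For $C\in\{C^P,C^I\}$: $C_q>0$, $C_{q\theta}\ge0$, $\tilde C_\theta\ge0$, $\tilde C_{q\theta}\ge0$ and $\tilde C_{qq}>0$.
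2. $C^I(0,\theta)=C^I_q(0,\theta)=0$, $V'\ge0$ and $V''\le0$.
3. $V'>\tilde C^P_q$ at $q=0$, and $V'<\tilde C^P_q+\tilde C^I_q$ for large $q$.

### 3.1 Optimal outcomes

Let $P(\theta)=(1-F(\theta))^{n-1}$. Set $Q(1)=0$, and for $\theta<1$ let $Q(\theta)$ solve

$$V'(q)=\tilde C^P_q(q,\theta)+\tilde C^I_q(q,\theta)/P(\theta).\tag{2}$$

The function $Q$ is well defined, continuous and strictly decreasing, see Appendix B.

**Proposition 1.** *Under Assumption 1, among outcomes in which all firms use the same quality function, (1) is maximized by using $Q$ and awarding the contract to the lowest type.*

### 3.2 Implementation

In a **first-score auction** each firm names a price $p$. The firm with the highest score $s(q)-p$ wins and is paid its price, and ties are split equally. Let $T$ be the inverse of $Q$, extended by $T(q)=0$ for $q>Q(0)$. Define $s(0)=0$ and

$$s'(q)=C^P_q(q,T(q))+C^I_q(q,T(q))/P(T(q)),\tag{3}$$

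$$\rho(\theta)=\int_\theta^1\big[P(t)C^P_\theta(Q(t),t)+C^I_\theta(Q(t),t)\big]dt.\tag{4}$$

**Proposition 2.** *Under Assumption 1, this auction has an equilibrium in which type $\theta$ chooses quality $Q(\theta)$ and price*

$$p(\theta)=C^P(Q(\theta),\theta)+\frac{C^I(Q(\theta),\theta)+\rho(\theta)}{P(\theta)},\qquad p(1)=C^P(0,1).$$

*The lowest type wins, and type $\theta$ earns $\rho(\theta)$.*

Both propositions follow from Lemma 2, which holds the winning probability fixed and varies quality and type together. With Lemma 1 they give the first theorem of AKS.

**Theorem 1.** *Under Assumption 1, the first-score auction with scoring rule (3) solves (P) among symmetric mechanisms.*

## 4 Optimal asymmetric mechanisms for two firms

We now work in the separable environment of AKS, and Assumption 2 replaces Assumption 1.

**Assumption 2.**

1. $n=2$, $V(q)=q$, $C^P=\alpha\theta$ with $\alpha>0$, and $C^I=g(q)$.
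2. $g'$ is continuous and strictly increasing, $g(0)=g'(0)=0$, and $g'(q)>1$ for large $q$.
3. $J(\theta)=\theta+F(\theta)/f(\theta)$ is increasing.

We index a firm by its **strength** $u=1-F(\theta)$, which is uniform on $[0,1]$. Its production cost and the negative of its virtual production cost are

$$c(u)=\alpha F^{-1}(1-u),\qquad a(u)=-\alpha J(F^{-1}(1-u)).$$

Thus $c$ falls strictly from $\alpha$ to $0$, and $a$ is increasing. For $x\in[0,1]$, let $h(x)=(g')^{-1}(x)$. This quality maximizes $qx-g(q)$, and

$$H(x):=\max_{q\ge0}\{qx-g(q)\}=\int_0^xh.$$

Finally, put $\varphi=a-h$.

AKS call marginal investment costs **sufficiently convex** (**sufficiently concave**) if the function $q\mapsto\alpha+a(g'(q))-q$ is strictly quasi-convex (strictly quasi-concave). Substituting $q=h(u)$ shows that $\varphi$ then has the same property on $[0,1]$. We use only its weak form.

### 4.1 Optimal outcomes

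Fix a threshold $r=1-F(\theta_0)\in[0,1]$, and let $x_i(u)$ denote the interim winning probability of firm $i$. The **right-censored** and **left-censored** outcomes are as follows.

| | firm 1 wins iff | $x_1(u)$ | $x_2(u)$ |
|---|---|---|---|
| right-censored | $\max\{u_1,r\}\ge u_2$ | $\max\{u,r\}$ | $0$ if $u\le r$; $u$ if $u>r$ |
| left-censored | $u_1\ge\min\{u_2,r\}$ | $u$ if $u<r$; $1$ if $u\ge r$ | $\min\{u,r\}$ |

In both cases quality is $q_i=h(x_i)$. The two outcomes share one description. Let $I=[0,r]$ in the first case and $I=[r,1]$ in the second. Firm 1 wins if both strengths lie in $I$, and otherwise the stronger firm wins.

**Proposition 3.** *Under Assumption 2, (P2) is solved by a right-censored outcome if $\varphi$ is quasi-convex, and by a left-censored outcome if $\varphi$ is quasi-concave.*

### 4.2 Implementation

In both auctions each firm names a price $p_i$, the scores are $S_i=q_i-p_i$, and the winner is paid its price. Define

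$$b(x)=\frac1x\int_0^x(h-c),\qquad R=\int_0^r\big(c(v)-c(r)\big)dv=\alpha\int_{\theta_0}^1(1-F),$$

with $b(0)=-\alpha$. For $x\ge r$ let $b_R(x)=b(x)+R/x$. If $r=0$, then $R=0$ and we take $b_R=b$.

#### 4.2.1 Score floor auction

Firm 1 wins if $S_1\ge\max\{S_2,\underline S\}$, and firm 2 wins if $S_2>\max\{S_1,\underline S\}$. Firm 1 also receives a **bonus** $B$ whenever $S_1\ge\underline S$. We set

$$\underline S=b_R(r),\qquad B=r(\alpha-c(r))=\alpha(1-F(\theta_0))(1-\theta_0).$$

**Proposition 4.** *Under Assumption 2, for every $r\in[0,1]$ the score floor auction has an equilibrium with scores $b_R(\max\{u,r\})$ and the right-censored outcome. Profits are nonnegative, and the weakest types earn zero.*

These are the floor and bonus of AKS. The bid formula displayed in their Proposition 9 should be read, as in their proof, as equal to the floor for all $\theta\ge\theta_0$.

**Theorem 2.** *Under Assumption 2, if marginal investment costs are sufficiently convex, then for some $\theta_0\in[0,1]$ the score floor auction attains the value of (P2) and solves (P).*

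#### 4.2.2 Score ceiling auction

Firm 1 wins if $\bar S\ge S_1\ge S_2$, and firm 2 wins if $\bar S\ge S_2>S_1$. Firm 1 pays a **kickback** $K$ when it wins with $S_1=\bar S$. We set

$$\bar S=b(r),\qquad K=H(1)-c(r)-\bar S-R.$$

For $r>0$ this gives $K=H(1)-H(r)/r+R(1-r)/r$, the kickback of AKS.

**Proposition 5.** *Under Assumption 2, for every $r\in[0,1]$ the score ceiling auction has an equilibrium with scores $b(\min\{u,r\})$ and the left-censored outcome. Profits are nonnegative, and the weakest types earn zero.*

**Theorem 3.** *Under Assumption 2, if marginal investment costs are sufficiently concave, then for some $\theta_0\in[0,1]$ the score ceiling auction attains the value of (P2) and solves (P).*

### 4.3 Discussion

The proof also locates the threshold. For the floor, $r$ minimizes the average of $\varphi$ over $[0,r]$. For the ceiling, it maximizes the average of $\varphi$ over $[r,1]$.

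For example, take uniform types, $g(q)=q^3/3$ and $\alpha=2/5$. The average of $\varphi$ over $[0,r]$ is $\frac25r-\frac23\sqrt r-\frac45$, which is smallest at $r=25/36$. This gives $\theta_0=11/36$, the value found by AKS.

## 5 Conclusion

With two firms, the return on a firm's investment can be accounted for by the rival types it defeats. This turns a convex design problem into a linear one. The curvature of marginal costs only determines which end of the type space is ironed: a floor results from ironing the weak types, and a ceiling from ironing the strong ones.

## References

Andreyanov, P., I. Krasikov and A. Suzdaltsev (2024). Scoring and favoritism in optimal procurement design. arXiv:2411.12714.

Andreyanov, P., I. Krasikov and A. Suzdaltsev (2026). Reduced forms: Feasibility, extremality, optimality. arXiv:2602.17812.

Asker, J. and E. Cantillon (2008). Properties of scoring auctions. *RAND Journal of Economics* 39, 69–85.

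Che, Y.-K. (1993). Design competition through multidimensional auctions. *RAND Journal of Economics* 24, 668–680.

Gershkov, A., B. Moldovanu, P. Strack and M. Zhang (2021). A theory of auctions with endogenous valuations. *Journal of Political Economy* 129, 1011–1051.

Gutmann, S., J. H. B. Kemperman, J. A. Reeds and L. A. Shepp (1991). Existence of probability measures with given marginals. *Annals of Probability* 19, 1781–1797.

Lieb, E. H. and M. Loss (2001). *Analysis*, 2nd ed. American Mathematical Society.

Myerson, R. B. (1981). Optimal auction design. *Mathematics of Operations Research* 6, 58–73.

Yang, F. and K. H. Yang (2025). Multidimensional monotonicity and economic applications. arXiv:2502.18876.

Zhang, M. (2018). Auctions vs. negotiations: Optimal selling mechanism with endogenous bidder values. CRC TR 224 Discussion Paper 054. AKS cite this work as Zhang (2017).

# Appendix

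## A Proofs for Section 2

**Proof of Lemma 1.** Costs are nondecreasing in type and any type can copy any other, so $\pi_i$ is nonincreasing. The profit from the action of type $\theta$, viewed as a function of the true type, lies below $\pi_i$ and touches it at $\theta$. Hence, almost everywhere,

$$-\pi_i'(\theta)=\mathbb E[z_i\mid\theta_i=\theta]\,C^P_\theta(q_i(\theta),\theta)+C^I_\theta(q_i(\theta),\theta).$$

Since $\pi_i$ is monotone and $\pi_i(1)\ge0$, we have $\pi_i(\theta)\ge\int_\theta^1(-\pi_i')$. By Fubini's theorem, $\mathbb E\pi_i\ge\mathbb E[-\pi_i'F/f]$. Both inequalities are equalities under the condition in the lemma. The buyer's payoff is total surplus minus profits, which gives the claim. ∎

## B Proofs for Section 3

We first check the properties of $Q$. For $\theta<1$, the right side of (2) minus the left is strictly increasing in $q$, negative at $q=0$ and positive for large $q$. For $q>0$ it has a positive derivative in $\theta$. So $Q$ is well defined and positive on $[0,1)$, and $Q'<0$ there by the implicit function theorem. If $Q$ had a positive limit as $\theta\to1$, the right side of (2) would diverge. Hence $Q$ is continuous on $[0,1]$.

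Actual marginal costs do not exceed virtual ones, so $0\le s'\le V'$ on $(0,Q(0)]$. Thus $s$ is well defined.

**Lemma 2.** *Let $(\hat V,\hat C^P,\hat C^I)$ be either $(V,\tilde C^P,\tilde C^I)$ or $(s,C^P,C^I)$, and define $\hat\rho$ by (4) with the hatted costs. For every $\tau\in[0,1]$, the function*

$$D_\tau(q,\theta)=P(\tau)\big[\hat V(q)-\hat C^P(q,\theta)\big]-\hat C^I(q,\theta)-\hat\rho(\theta)$$

*is maximized over $q\ge0$ and $\theta\in[0,1]$ at $(Q(\tau),\tau)$.*

*Proof.* For either triple, both costs have nonnegative partial derivatives in $q$ and in $\theta$, and a nonnegative cross derivative. By (2) or (3), for $q>0$ and $t=T(q)$,

$$\partial_qD_\tau\le P(\tau)\big[\hat C^P_q(q,t)-\hat C^P_q(q,\theta)\big]+\frac{P(\tau)}{P(t)}\hat C^I_q(q,t)-\hat C^I_q(q,\theta),\tag{5}$$

with equality if $q\le Q(0)$. For $q>Q(0)$ we have $t=0$, and the right side is nonpositive. So it suffices to consider $q=Q(t)$, and by continuity we may take $t,\theta,\tau<1$. At such a point,

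$$\partial_\theta D_\tau=P(\theta)\hat C^P_\theta(Q(\theta),\theta)-P(\tau)\hat C^P_\theta(Q(t),\theta)+\hat C^I_\theta(Q(\theta),\theta)-\hat C^I_\theta(Q(t),\theta).\tag{6}$$

Recall that $P$ and $Q$ are decreasing. By (5), the derivative of $D_\tau(Q(t),\theta)$ in $t$ is nonpositive when $t$ is the largest of $t,\theta,\tau$, and nonnegative when $t$ is the smallest. By (6), the same holds for the derivative in $\theta$ when $\theta$ is the largest or the smallest.

Now project $(t,\theta)$ onto the square $[\tau-\varepsilon,\tau+\varepsilon]^2$, and let $\varepsilon$ fall from $1$ to $0$. A coordinate that moves is either largest and falling, or smallest and rising. So $D_\tau(Q(t),\theta)$ never decreases along this path, which ends at $(\tau,\tau)$. ∎

**Proof of Proposition 1.** Fix a common quality function $q(\cdot)$. Rank types by $V(q(\theta))-\tilde C^P(q(\theta),\theta)$, highest first, with ties going to the lower type. Given $q(\cdot)$, it is best to award the contract to the first-ranked firm.

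Define $\tau=\tau(\theta)$ by letting $F(\tau)$ be the probability that an independent type outranks $\theta$. Type $\theta$ then wins with probability $P(\tau)$. By symmetry, $\mathbb E(1-F(\tau))^j=1/(j+1)$ for every integer $j\ge0$. These are the moments of the uniform law, so $\tau$ has distribution $F$. Applying Lemma 2 to virtual costs, and using $\mathbb E\hat\rho(\theta)=\mathbb E\hat\rho(\tau)$, we get

$$\mathcal U\le n\,\mathbb E\big[D_\tau(q(\theta),\theta)+\hat\rho(\theta)\big]\le n\,\mathbb E\big[D_\tau(Q(\tau),\tau)+\hat\rho(\tau)\big].$$

The last expression is the value of (1) when quality is $Q$ and the lowest type wins. ∎

**Proof of Proposition 2.** Apply Lemma 2 to actual costs, and let $S(\tau)=s(Q(\tau))-p(\tau)$. For $\tau<1$ we have $P(\tau)S(\tau)=D_\tau(Q(\tau),\tau)$. Differentiating $S$ and using (3) and (4) gives

$$S'(\tau)=-\big[C^I(Q(\tau),\tau)+\rho(\tau)\big](1/P)'(\tau)<0.$$

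So the score $S(\tau)$ wins with probability $P(\tau)$. With this score and any quality $q$, type $\theta$ earns

$$P(\tau)\big[s(q)-S(\tau)-C^P(q,\theta)\big]-C^I(q,\theta)=\rho(\theta)+D_\tau(q,\theta)-D_\tau(Q(\tau),\tau)\le\rho(\theta).\tag{7}$$

Equality holds at $\tau=\theta$ and $q=Q(\theta)$. Scores above $S(0)$ are worse than $S(0)$. Scores below every $S(\tau)$, $\tau<1$, win with probability zero and earn at most $0\le\rho(\theta)$.

Finally, (7) at $(q,\theta)=(0,1)$ gives $S(\tau)\ge S(1)$ for all $\tau<1$. So type $1$ wins with probability zero and earns $0=\rho(1)$. ∎

## C Proofs for Section 4

**Lemma 3.** *Let $\varphi$ be continuous and quasi-convex on $[0,1]$. There are an interval $I=[0,r]$ and a continuous nondecreasing function $w$, constant on $I$ and equal to $\varphi$ off $I$, such that*

$$\int_0^x(\varphi-w)\ge0\quad\text{for all }x\in[0,1],\tag{8}$$

*with equality unless $x$ lies strictly between the endpoints of $I$. If $\varphi$ is quasi-concave, the same holds with $I=[r,1]$.*

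*Proof.* Let $\mu(x)$ be the average of $\varphi$ over $[0,x]$, with $\mu(0)=\varphi(0)$. Let $\lambda=\min\mu$, and let $r$ be the largest minimizer. Put $w=\lambda$ on $[0,r]$ and $w=\varphi$ on $(r,1]$. The integral in (8) is $x(\mu(x)-\lambda)$ for $x\le r$ and zero for $x\ge r$, as required.

It remains to check that $w$ is continuous and nondecreasing when $r<1$. We have $\varphi(r)=\lambda$. This holds by definition if $r=0$, and otherwise because $r$ is an interior minimizer of $\int_0^x(\varphi-\lambda)$. For $y>r$ we have $\int_r^y(\varphi-\lambda)>0$, so $\varphi$ exceeds $\varphi(r)$ somewhere in $(r,y)$. Quasi-convexity then gives $\varphi(y)>\varphi(r)$, and hence $\varphi(y')\ge\varphi(y)$ for all $y'>y$.

If $\varphi$ is quasi-concave, apply the first case to $\hat\varphi(u)=-\varphi(1-u)$ to obtain $\hat w$, and set $w(u)=-\hat w(1-u)$. Since $\int_0^1(\hat\varphi-\hat w)=0$, the integral in (8) equals $\int_0^{1-x}(\hat\varphi-\hat w)$. ∎

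**Proof of Proposition 3.** Take $I$ and $w$ from Lemma 3, and put $k=a-w$. This function is continuous, equals $h$ off $I$, and equals $a$ minus a constant on $I$. So $k$ is nondecreasing.

Consider any outcome feasible in (P2). Fix a firm $i$ and its strength $u_i$, write $x_i=\mathbb E[z_i\mid u_i]$, and let $u_j$ be the rival's strength. Then

$$q_ix_i-g(q_i)\;\le\;H(x_i)\;\le\;\int_0^{x_i}k\;\le\;\mathbb E\big[z_i\,k(u_j)\mid u_i\big].\tag{9}$$

The first inequality is the definition of $H$. The second is (8), because $k-h=\varphi-w$. The third follows by integrating over $u_j$ the inequality

$$\big(z_i-\mathbf 1\{u_j\le x_i\}\big)\big(k(u_j)-k(x_i)\big)\ge0,$$

whose first factor has mean zero.

Now insert (9) into (1), and use $a=k+w$ and $z_1+z_2=1$:

$$\begin{aligned}\mathcal U&\le\mathbb E\big[z_1\big(a(u_1)+k(u_2)\big)+z_2\big(a(u_2)+k(u_1)\big)\big]\\&=\mathbb E\big[k(u_1)+k(u_2)+z_1w(u_1)+z_2w(u_2)\big]\\&\le\mathbb E\big[k(u_1)+k(u_2)+\max\{w(u_1),w(u_2)\}\big].\end{aligned}$$

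The last line does not depend on the outcome. The censored outcome associated with $I$ makes all four inequalities tight:

- Quality is $h(x_i)$.
- The probability $x_i$ never lies strictly between the endpoints of $I$.
- Up to a null set, firm $i$ wins exactly when $u_j\le x_i$.
- The winner has the weakly larger $w$, since $w$ is nondecreasing and is constant on $I$. ∎

**Reduction to bidding.** In both auctions, a firm's winning probability $x$ and side payment depend on its action only through its score $S$. Before side payments, a firm of strength $u$ earns $x(q-S-c(u))-g(q)$. Its best quality is therefore $h(x)$, which leaves $H(x)-xS-xc(u)$. This accounts for all joint deviations in price and quality.

A score that never wins thus yields $0$. A score $b(x)$ that wins with probability $x$ yields

$$G(x,u):=\int_0^x\big(c(v)-c(u)\big)dv,$$

and a score $b_R(x)$ that wins with probability $x$ yields $G(x,u)-R$. Since $c$ is decreasing, $G(\cdot,u)$ rises from zero up to $x=u$ and falls afterwards. Also,

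$$G(r,u)=R+r\big(c(r)-c(u)\big).\tag{10}$$

Both bid functions are continuous and strictly increasing. Indeed, $b$ is the running average of the strictly increasing function $h-c$. For $r>0$ we have $b_R(r)=H(r)/r-c(r)\le h(r)-c(r)$, and $xb_R(x)=rb_R(r)+\int_r^x(h-c)$. Hence $b_R'=(h-c-b_R)/x>0$ for $x>r$.

**Proof of Proposition 4.** Suppose the rival bids as stated. A score $b_R(x)$ with $x>r$ wins with probability $x$. The floor wins with probability $r$ for firm 1 and never wins for firm 2. Lower scores yield $0$, and scores above $b_R(1)$ yield less than the expressions below at $x=1$.

Firm 1 chooses between $0$ and $G(x,u)-R+B$ with $x\in[r,1]$. The best such $x$ is $\max\{u,r\}$. By (10), even $x=r$ yields $r(\alpha-c(u))\ge0$, so this choice is optimal. Strength $u=0$ earns zero.

Firm 2 chooses between $0$ and $G(x,u)-R$ with $x\in(r,1]$. By (10), $G(r,u)-R$ is nonnegative for $u>r$ and nonpositive for $u\le r$. So $x=u$ is optimal if $u>r$, and losing at the floor is optimal if $u\le r$.

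These bids, with qualities $h(x_i)$, produce the right-censored outcome. ∎

**Proof of Proposition 5.** Suppose the rival bids as stated. A score $b(x)$ with $x<r$ wins with probability $x$. The ceiling wins with probability $r$ for firm 2 and with probability one for firm 1. All other scores yield $0=G(0,u)$.

Firm 2 maximizes $G(x,u)$ over $x\in[0,r]$, so $x=\min\{u,r\}$ is optimal.

Firm 1 earns $G(x,u)$ for $x<r$. By the definition of $K$ and (10), at the ceiling it earns

$$H(1)-\bar S-c(u)-K=G(r,u)+(1-r)\big(c(r)-c(u)\big).$$

If $u\ge r$, this is at least $G(r,u)$, which is at least $G(x,u)$ for every $x\le r$. So the ceiling is optimal. If $u<r$, it is at most $G(r,u)\le G(u,u)$, so $x=u$ is optimal.

Profits are at least $G(0,u)=0$, with equality at $u=0$. These bids, with qualities $h(x_i)$, produce the left-censored outcome. ∎

*Remark.* We have allowed any real price, which only adds deviations. Since $b\le h-c$ and $b_R\le h-c$, all equilibrium prices are nonnegative, except possibly those of firm 2 when it loses at the floor. Those types can equally well lose with a high price.

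**Proof of Theorems 2 and 3.** Take the threshold from Proposition 3 and the equilibrium from Proposition 4 or 5. Its outcome solves (P2). Each $\pi_i$ is Lipschitz, being a maximum of affine functions of $\theta$ with slopes in $[-\alpha,0]$, and $\pi_i(1)=0$. By Lemma 1, the buyer obtains the value of (P2), and no mechanism gives her more. ∎
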